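\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}
\title{\bf Falling leaves percolate at exceptional times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the critical two-coloured {\em dead leaves model}, or confetti percolation, black and white leaves fall on the plane at equal rates. At any fixed time all black components of the visible picture are bounded. We prove that, as the leaves go on falling, there are nonetheless times at which an unbounded black component is present. These times form a dense set whose Hausdorff dimension is a constant strictly between $0$ and $1$. We also show that crossings of a rectangle of size $n$ are forgotten within time $n^{-c}$. The results hold for discs, and more generally for bounded leaves with piecewise smooth boundary whose law has the symmetries of a square. The proof rests on a comparison between dropping leaves on top of the pile and resampling the pile at all depths, and on a strict inequality between one-arm and two-arm probabilities.
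\end{abstract}

\section{Introduction}
\subsection{Overview}

In Matheron's {\em dead leaves model} (DLM) \cite{Mat}, random compact sets land on the plane at the points of a space-time Poisson process, each hiding whatever lies beneath it. Colour each leaf black with probability $p$ and white otherwise, independently. The result is Jeulin's colour DLM \cite{Jeu}, also called {\em confetti percolation}. Benjamini and Schramm \cite{BS} asked whether the critical probability for an unbounded black component is $1/2$ when the leaves are discs. This was proved for squares by Hirsch \cite{Hir}, for discs by M\"uller \cite{Mul}, and for general bounded leaves with a symmetric law by Last, Peccati and Yogeshwaran \cite{LPY}; see also \cite{ATT}. At $p=1/2$ there is almost surely no unbounded component of either colour.

These statements concern a single moment, but the model comes with its own time evolution, since the leaves never stop falling. Penrose \cite{Pen} studied this evolution for additive quantities, such as the black area or the length of the cell boundaries in a large window. He showed that their fluctuations converge to an Ornstein--Uhlenbeck process. Thus they relax on the time scale on which a typical point gets covered.

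In this paper we consider the evolution of connectivity, and find that it behaves quite differently. Our main result, Theorem \ref{thexc}, says that the critical model has {\em exceptional times}: almost surely, every time interval contains uncountably many instants at which the black set has an unbounded component. We also show that the presence of a black crossing of a large rectangle becomes unpredictable after a vanishing fraction of the ground has been covered (Theorem \ref{thcross}).

We follow the strategy of Schramm and Steif \cite{SS}, which is to bound the correlation in time of the event that the origin is connected to distance $R$. Two obstacles have to be overcome.

The first is the evolution. Known decorrelation estimates for confetti percolation concern a noise that resamples leaves at {\em every} depth in the pile, and is diagonalised by an orthogonal expansion. Falling leaves act only at the top, and the process is not reversible. We prove that, for functions of the visible picture, the Dirichlet form of the falling leaves controls that of resampling, up to logarithmic factors and a small error (Theorem \ref{thcomp}).

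The second is that the method of \cite{SS} needs the two-arm probability to be smaller than the square of the one-arm probability by a power of the scale. In \cite{SS} this comes from the exact exponents, which are unknown for confetti percolation. We prove the inequality directly (Proposition \ref{propstrict}), using only box-crossing estimates, planar duality, finite range and the Harris inequality.

The results are stated in Sections \ref{seccrit} and \ref{secnoise}. Section \ref{secarms} deals with arm probabilities, and the remaining proofs are in Sections \ref{secpfnoise} and \ref{secpfcrit}.

\subsection{Motivation}

H\"aggstr\"om, Peres and Steif \cite{HPS} introduced dynamical percolation, in which the bonds of a graph are refreshed independently, and asked whether an infinite cluster can appear at criticality. The question was a motivation for the theory of noise sensitivity \cite{BKS}. It was answered positively for the triangular lattice by Schramm and Steif \cite{SS}, and for the square lattice by Garban, Pete and Schramm \cite{GPS}, who also showed that on the triangular lattice the exceptional times have dimension $31/36$. Later work treats long-range exclusion dynamics \cite{GV} and Voronoi percolation \cite{Van}.

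In those models the dynamics is added to a static model. In the DLM the order is reversed: the static picture is {\em defined} as the equilibrium of the falling leaves. It is therefore a natural test of whether exceptional times arise in an irreversible deposition process, in which the colours of nearby cells are dependent.

The closest earlier work is \cite{LPY}. There the crossing events of critical confetti percolation are shown to be noise sensitive under a reversible dynamics that deletes and inserts leaves throughout the pile. The exceptional times obtained there are times at which the crossing status of a large finite rectangle changes. As far as we know, times with an unbounded component had not been shown to exist for confetti percolation under any dynamics, and noise sensitivity was not known for the falling leaves.

\subsection{Notation and terminology}

For $r\geq0$ let $\La_r:=[-r,r]^2$. Distances are measured in the maximum norm, and $\cH_k$ is Hausdorff measure. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on the leaf distribution.

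Throughout, $\Q$ is the law of a random compact set $S\subset\La_1$ that has the origin as an interior point with positive probability. A {\em leaf} $\ell$ consists of a centre $x\in\R^2$, a shape $S$ and a colour, and it occupies the set $S+x$. Let $\mu$ be the product of Lebesgue measure, $\Q$, and the colour law giving mass $p$ to black. Leaves arrive at times $t\in\R$ as a Poisson process with intensity $\mu(d\ell)\,dt$.

The {\em stack} $\zeta_t$ is the collection of leaves that have arrived by time $t$, each marked with its age, which we call its {\em depth}. The {\em picture} $\omega_t$ gives each $y\in\R^2$ the colour of the leaf of least depth containing $y$. Almost surely, for all $t$, every bounded set is covered by finitely many leaves of $\zeta_t$, so this is well defined. Both $(\zeta_t)$ and $(\omega_t)$ are stationary Markov processes. We write $\zeta,\omega$ for $\zeta_0,\omega_0$, and $\ell\omega$ for the picture obtained by placing $\ell$ on top of $\omega$.

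For $z\in\Z^2$, the {\em column} at $z$ is the part of the stack with centres in $z+[-1/2,1/2)^2$. Different columns are independent and evolve independently. For $V\subset\R^2$, let $\F_V$ be the $\sigma$-algebra generated by the columns of $\zeta$ at points of $V\cap\Z^2$, and put $\F_r:=\F_{\La_r}$. The picture in a neighbourhood of a set $D$ is determined by the columns at distance less than $2$ from $D$. In particular, sets at distance at least $4$ depend on disjoint sets of columns.

A function of the stack is {\em increasing} if it does not decrease when black leaves are added or white leaves are removed. By the Harris inequality for Poisson processes \cite[Theorem 20.4]{LP}, two bounded increasing functions have non-negative covariance. This remains true conditionally on any $\F_V$.

The {\em black set} is the interior of the set of black points, and a {\em black path} is a path in the black set. Black components, crossings and circuits are defined accordingly, and likewise for white. For $0\leq r<R$, let $A^+(r,R)$ and $A^-(r,R)$ be the events that a black, respectively white, path joins $\La_r$ to $\partial\La_R$. For $r\geq R$ these are taken to be the sure event. Put $A_R:=A^+(0,R)$, and when $p=1/2$ set
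\[
\alpha(r,R):=\Pr[A^+(r,R)],\quad \alpha(R):=\Pr[A_R],\quad
\beta(r,R):=\Pr[A^+(r,R)\cap A^-(r,R)].
\]

\section{Leaves at criticality}
\label{seccrit}

The results of this section are proved in Section \ref{secpfcrit}. They require the following condition.

\begin{assu}
\label{cond}
Almost surely $S$ is the closed region bounded by a piecewise $C^1$ Jordan curve, and $\E[\cH_1(\partial S)]<\infty$. The law $\Q$ is invariant under the symmetries of the square $\La_1$.
\end{assu}

Discs, squares and uniformly rotated polygons all qualify. The leaves need not be convex, and need not themselves be symmetric. Let
\[
\cT:=\{t\in\R:\ \omega_t\text{ has an unbounded black component}\}.
\]

\begin{theo}[Exceptional times]
\label{thexc}
Suppose Condition \ref{cond} holds and $p=1/2$. There is a constant $\Delta\in(0,1)$ such that, almost surely, $\cT\cap J$ has Hausdorff dimension $\Delta$ for every interval $J$ of positive length. In particular, $\cT$ is almost surely dense, uncountable and Lebesgue-null.
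\end{theo}

The lower bound on $\Delta$ comes from the next result. Its essential features are that $\gamma<1$ and that $C$ does not depend on $R$.

\begin{theo}[Decorrelation of long connections]
\label{tharm}
Suppose Condition \ref{cond} holds and $p=1/2$. There exist $\gamma\in(0,1)$ and $C$ such that, for all $R\geq1$ and $t\in(0,1]$,
\[
\Pr[\omega_0\in A_R,\ \omega_t\in A_R]\leq Ct^{-\gamma}\alpha(R)^2
\quad\text{and}\quad
\E\big[\Pr[\omega_t\in A_R\mid\omega_0]^2\big]\leq Ct^{-\gamma}\alpha(R)^2 .
\]
\end{theo}

\begin{theo}[Loss of memory for crossings]
\label{thcross}
Suppose Condition \ref{cond} holds and $p=1/2$. Let $D$ be a rectangle with sides parallel to the axes, and let $H_n$ be the event that $nD$ has a black horizontal crossing. There are $c,C$, depending also on $D$, such that
\[
\Var\big(\Pr[\omega_t\in H_n\mid\omega_0]\big)\leq Cn^{-c},\qquad n\geq2,\quad t\geq n^{-c}.
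\]
\end{theo}

The phenomenon of Theorem \ref{thexc} is confined to the critical point. This is an easy consequence of known results.

\begin{prop}[Stability away from criticality]
\label{propoff}
Suppose Condition \ref{cond} holds. Almost surely, $\cT=\varnothing$ if $p<1/2$, and $\cT=\R$ if $p>1/2$.
\end{prop}

\noindent{\bf Remarks.}
By the Markov property, conditioning on $\omega_0$ in Theorems \ref{tharm} and \ref{thcross} is the same as conditioning on the entire history up to time $0$.

Universality suggests that $\Delta=31/36$, as in \cite{GPS}. We do not identify $\Delta$, and we do not treat unbounded leaves. In the three theorems, the symmetry of $\Q$ is used only to obtain the box-crossing estimate (\ref{rsw}). The symmetry between the two colours is used throughout.

\section{Dead leaves and noise}
\label{secnoise}

The results of this section, proved in Section \ref{secpfnoise}, hold for every $p$ and do not need Condition \ref{cond}.

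A {\em local function} is a bounded measurable function of the picture that depends only on its restriction to some $\La_n$. We regard it also as a function of the stack. Write $\|\cdot\|$ for the $L^2$ norm under the stationary law, and $P_tg(\zeta):=\E[g(\zeta_t)\mid\zeta_0=\zeta]$. If $g$ is local then so is $P_tg$, with the same $n$. The {\em energy} of a local function is
\[
\cE(g):=\frac12\int\E\big[(g(\ell\omega)-g(\omega))^2\big]\,\mu(d\ell).
\]

Let $\E_z$ be the operation of integrating out the column at $z$. A bounded function $g$ of finitely many columns has the orthogonal {\em Hoeffding decomposition}
\[
g=\sum_Ig_I,\qquad g_I:=\prod_{z\in I}(1-\E_z)\prod_{z\notin I}\E_z\,g,
\]
where $I$ runs through finite subsets of $\Z^2$. The quantity $\sum_I|I|\,\|g_I\|^2$ is the Dirichlet form of the dynamics that resamples whole columns independently at unit rate.

\begin{theo}[Comparison of energies]
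\label{thcomp}
There are constants $m$ and $C$ such that for every $\rho\geq2$ and every local function $g$, with $\bar g:=\E[g\mid\F_{4\rho}]$,
\[
\sum_{I\subset\La_{4\rho}}|I\cap\La_{2\rho}|\,\|g_I\|^2\leq C(\log\rho)^m\,\cE(g)+C\rho^{-8}\|\bar g\|_\infty^2 .
\]
\end{theo}

Nothing of the kind holds for general functions of the stack, which may ignore its top altogether. It is also important that $g$ may depend on a region much larger than $\La_{4\rho}$, since this allows the theorem to be applied one scale at a time. For functions on a single scale it has the following consequence.

\begin{theo}[Falling leaves act as noise]
\label{thnoise}
Let $n\geq2$, and let $f$ be a function of the picture in $\La_n$ with $|f|\leq1$. With $m$ as above, for all $K\geq1$ and $t\geq0$,
\[
\Var(P_tf)\leq\sum_{1\leq|I|\leq K}\|f_I\|^2+\exp\Big(-\frac{cKt}{(\log n)^m}\Big)+Cn^{-8}.
\]
\end{theo}

\section{One arm and two}
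\label{secarms}

In this section Condition \ref{cond} holds and $p=1/2$. We begin with some standard facts.

By \cite[Lemmas 8.2 and 8.3]{Pen}, almost surely any two leaf boundaries meet in finitely many points and cross at each of them, and no point lies on three leaf boundaries. The integrability assumption made there holds because, by the area formula, $\int\cH_0(\Gamma\cap(\Gamma'+x))\,dx\leq\cH_1(\Gamma)\cH_1(\Gamma')$ for rectifiable curves $\Gamma,\Gamma'$. The same conclusions hold if one of the boundaries is replaced by a fixed line. Hence the complement of the black and white sets is a locally finite disjoint union of simple curves without endpoints. We call these {\em interfaces}. Each has black on one side and white on the other. It follows that a given rectangle almost surely has either a black horizontal crossing or a white vertical crossing, but not both. By symmetry, a square has a black horizontal crossing with probability $1/2$.

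For each $\lambda\geq1$ there is $c_\lambda>0$ such that
\begin{equation}
\label{rsw}
\Pr\big[[0,\lambda n]\times[0,n]\text{ has a black horizontal crossing}\big]\geq c_\lambda,\qquad n>0.
\end{equation}
The same holds for white and for the other direction. To see this we use the following theorem of K\"ohler-Schindler and Tassion \cite{KST}. For each $\lambda\geq1$ there is an increasing homeomorphism $\psi_\lambda$ of $[0,1]$ such that, in any positively associated bond percolation invariant under the symmetries of $\Z^2$, and for any $j\geq1$, the probability of crossing $[-\lambda j,\lambda j]\times[-j,j]$ the long way is at least $\psi_\lambda$ of the probability of crossing it the short way. Take $\lambda\geq2$ to be an integer, and declare a bond of $(n/j)\Z^2$ open if it lies in the black set. The black set is open, so a black crossing of $\La_{3n/2}$ yields a short lattice crossing for all large $j$. Letting $j\to\infty$ gives (\ref{rsw}) with $c_\lambda=\psi_\lambda(1/2)$.

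By (\ref{rsw}) and the Harris inequality, an annulus of given aspect ratio contains a circuit of either given colour around its hole with probability bounded below. Consequently, for $0\leq r\leq\rho\leq R$ with $\rho\geq1$,
\begin{equation}
\label{glue}
\alpha(r,\rho)\,\alpha(\rho,R)\leq C\alpha(r,R),\qquad
\alpha(\rho,5\rho)\geq c,\qquad
\alpha(\rho,R)\leq C(\rho/R)^c .
\end{equation}
For the first inequality, join the two arms using black circuits in $\La_\rho\setminus\La_{\rho/2}$ and $\La_{2\rho}\setminus\La_\rho$ and a black path from $\La_{\rho/2}$ to $\partial\La_{2\rho}$. For the last, use white circuits in well-separated annuli. Also $\alpha(1)>0$, since $\La_2$ is entirely black with positive probability.

The Harris inequality gives $\beta(r,R)\leq\alpha(r,R)^2$. We need to improve this by a power.

\begin{prop}[Two arms cost more than one arm twice]
\label{propstrict}
There are $\eps\in(0,1)$ and $C$ such that
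\[
\beta(r,R)\leq C(r/R)^\eps\alpha(r,R)^2,\qquad 1\leq r\leq R.
\]
\end{prop}

For bond percolation on $\Z^2$ this was an open problem of Garban and Steif, recently solved by Radhakrishnan and Tassion \cite{RT} and by Gassmann and Manolescu \cite{GM}. It is pointed out in \cite{RT} that the inequality makes the method of \cite{SS} work on $\Z^2$. As in \cite{RT}, we interpolate between one configuration and two independent ones. The interpolation in \cite{RT} is by noise, and relies on sharp noise sensitivity for Bernoulli percolation. Ours is spatial, and needs no information about pivotal points or separation of arms.

\begin{proof}
Fix $r$ and $R$, and write $A^\pm:=A^\pm(r,R)$. For $V\subset\R^2$ put
\[
Z(V):=\E\big[\Pr[A^+\mid\F_V]\,\Pr[A^-\mid\F_V]\big].
\]
Then $Z(\varnothing)=\alpha(r,R)^2$ and $Z(\R^2)=\beta(r,R)$. By the conditional Harris inequality, $Z$ is non-increasing in $V$. It is therefore enough to find $c$ and $n_0$ such that
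\begin{equation}
\label{step}
Z(\La_{13n})\leq(1-c)Z(\La_n)\quad\text{whenever}\quad\max(r,n_0)\leq n\leq R/13.
\end{equation}
Let $h\leq1$ be the reciprocal of an integer, to be chosen later, and let $n\geq n_0:=8/h$. In this proof the coordinates of all rectangles are given in units of $n$.

{\em Step 1: a window.} Let $u(a,b)$ be the probability of a black horizontal crossing of a rectangle of width $2a$ and height $2b$. Consider the differences $u(a,b+h)-u(a+h,b)$ at $(a,b)=(2-ih,1+ih)$, for $1\leq i\leq1/h$. Their sum telescopes, so it is at most $1$. Hence we can fix $a,b\in[1,2]$ with
\[
u(a,b+h)-u(a+h,b)\leq h .
\]
Let $D:=[8-a,8+a]\times[8-b,8+b]$, and let $U$ be the set of points of $\Z^2$ at distance less than $2$ from $D$, in the original units. Define
\begin{align*}
D^+&:=[8-a,8+a]\times[8-b-h,8+b+h],\\
D^-&:=[8-a-h,8+a+h]\times[8-b,8+b].
\end{align*}
Let $H^+$ be the event that $D^+$ has a black horizontal crossing, and $H^-$ the event that $D^-$ has a white vertical crossing. Let $H\in\F_U$ be the event that $D$ has a black horizontal crossing. Almost surely $H\subset H^+$ and $H^c\subset H^-$. Splitting according to whether $H$ occurs, we get
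\begin{equation}
\label{window}
\begin{split}
\E\big[\Pr[H^+\mid\F_U]\,\Pr[H^-\mid\F_U]\big]
&\leq\Pr[H^+\setminus H]+\Pr[H^-\setminus H^c]\\
&=u(a,b+h)-u(a+h,b)\leq h .
\end{split}
\end{equation}

{\em Step 2: walls.} Let $W^+$ be the event that there are white crossings of the following five rectangles, alternately horizontal and vertical, starting with a horizontal one:
\begin{gather*}
[-5,8+a]\times[8+b+4/n,\,8+b+h],\qquad[-5,-4]\times[-5,11],\\
[-5,5]\times[-5,-4],\qquad[4,5]\times[-5,\,8-b-4/n],\\
[4,8+a]\times[8-b-h,\,8-b-4/n].
\end{gather*}
Consecutive crossings intersect. Together they form a white wall that surrounds $\La_{3n}$ except for a corridor through $D$. The event $W^+$ is decreasing and does not involve the columns in $V:=\La_n\cup U$. By (\ref{rsw}), $\Pr[W^+]\geq c_1$, where $c_1>0$ depends only on $h$ and $\Q$.

We claim that $A^+\cap W^+\subset H^+$. Close the wall with a segment of the right side of $D^+$. The resulting closed curve winds once around $\La_{3n}$ and lies in $\La_{11n}$. A black path from $\La_r$ to $\partial\La_R$ must hit this curve, and can do so only on the added segment. Until then it stays in the set of points with non-zero winding number. The part of that set with first coordinate at least $8-a$ lies in $D^+$. So the path crosses $D^+$ horizontally, as claimed.

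Define $W^-$ in the same way with the two coordinates, the two colours, and $a$ and $b$ interchanged. Then $\Pr[W^-]\geq c_1$ and $A^-\cap W^-\subset H^-$.

{\em Step 3: three estimates.} Put
\[
x^\pm:=\Pr[A^\pm(r,3n)\mid\F_n],\qquad y:=\alpha(12n,R),\qquad
\varphi^\pm:=\Pr[A^\pm\cap W^\pm\mid\F_V].
\]
The event $A^\pm$ implies both $A^\pm(r,3n)$ and $A^\pm(12n,R)$, which involve disjoint sets of columns. Hence
\begin{equation}
\label{est1}
\Pr[A^\pm\mid\F_n]\leq x^\pm y .
\end{equation}
The event $H^\pm\cap W^\pm$ involves a third set of columns, disjoint from these two and from $\La_n$. Given $\F_U$, the events $H^\pm$ and $W^\pm$ are negatively correlated. So by Step 2,
\begin{equation}
\label{est2}
\varphi^\pm\leq x^\pm y\,\Pr[W^\pm]\,\Pr[H^\pm\mid\F_U].
\end{equation}

For a bound in the other direction, note that $A^+$ occurs if all of the following do: $A^+(r,3n)$ and $A^+(12n,R)$; black circuits in $\La_{3n}\setminus\La_{2n}$ and $\La_{13n}\setminus\La_{12n}$; a black vertical crossing of $[-1,1]\times[2,8.5]$; and a black horizontal crossing of $[-1,13]\times[7.5,8.5]$. These events are increasing, and all but the first are independent of $\F_n$. They concern regions at distance at least $n/2\geq4$ from the five rectangles of the wall. The same construction works for $A^-$. By the conditional Harris inequality and (\ref{rsw}),
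\begin{equation}
\label{est3}
\E[\varphi^\pm\mid\F_n]\geq c_0\,x^\pm y\,\Pr[W^\pm],
\end{equation}
where $c_0>0$ does not depend on $h$.

{\em Step 4: conclusion.} Since $W^+$ does not involve the columns in $V$, both $\varphi^+$ and $\Pr[A^+\mid\F_V]-\varphi^+$ are increasing functions of those columns. Likewise $\varphi^-$ and $\Pr[A^-\mid\F_V]-\varphi^-$ are decreasing. Apply the Harris inequality to three of the four cross terms, and then use (\ref{window}), (\ref{est2}) and (\ref{est3}). This gives
\begin{align*}
\Cov\big(\Pr[A^+\mid\F_V],\Pr[A^-\mid\F_V]\ \big|\ \F_n\big)
&\leq\Cov(\varphi^+,\varphi^-\mid\F_n)\\
&\leq(h-c_0^2)\,x^+x^-y^2\,\Pr[W^+]\,\Pr[W^-].
\end{align*}
Now fix $h\leq c_0^2/2$. Taking expectations and using (\ref{est1}), we obtain
\[
Z(V)-Z(\La_n)\leq-\tfrac12c_0^2c_1^2\,Z(\La_n).
\]
Since $V\subset\La_{13n}$, this proves (\ref{step}).
\end{proof}

\begin{lemm}
\label{lemreg}
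With $\eps$ as in Proposition \ref{propstrict}, for $\rho\geq1$ we have $\alpha(\rho)\geq c\rho^{-1/2}$ and
\begin{equation}
\label{twoarm}
\beta(3,u-3)\leq\frac{C\rho^{1-\eps}\alpha(\rho)^2}{1+u},\qquad0\leq u\leq\rho,
\end{equation}
where the left side is read as $1$ if $u\leq6$.
\end{lemm}

\begin{proof}
Let $1\leq u\leq\rho$. With probability at least $c$ there are a black circuit in $\La_{2\rho}\setminus\La_\rho$ and a white circuit in $\La_{7\rho}\setminus\La_{6\rho}$. In that case some interface loop surrounds $\La_\rho$ and meets the segment $[\rho,7\rho]\times\{0\}$. Cover this segment by the interiors of at most $C\rho/u$ translates of $\La_u$ centred on it. The two sides of the interface provide a black and a white arm from one of these translates to distance $\rho$. Hence $\beta(u,\rho)\geq cu/\rho$, and Proposition \ref{propstrict} gives
\[
\alpha(u,\rho)^2\geq c(u/\rho)^{1-\eps}.
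\]
Taking $u=1$ and using (\ref{glue}) shows that $\alpha(\rho)^2\geq c\rho^{\eps-1}$. This proves the first assertion, and also (\ref{twoarm}) for $u\leq6$. For $u>6$, Proposition \ref{propstrict} and (\ref{glue}) give
\[
\beta(3,u-3)\leq Cu^{-\eps}\alpha(u)^2\leq Cu^{-\eps}\frac{\alpha(\rho)^2}{\alpha(u,\rho)^2}\leq\frac{C\rho^{1-\eps}\alpha(\rho)^2}{u}.\qedhere
\]
\end{proof}

\section{Proof of results on noise}
\label{secpfnoise}

We first record two properties of the semigroup. The picture in a bounded region is a pure jump process, with bounded generator $Lg(\omega)=\int(g(\ell\omega)-g(\omega))\,\mu(d\ell)$. By stationarity $\E[L(g^2)]=0$, which implies $\E[g\,Lg]=-\cE(g)$. Thus for local $f$,
\begin{equation}
\label{dissip}
\frac{d}{dt}\|P_tf\|^2=-2\cE(P_tf).
\end{equation}
Also $P_t$ is a tensor product of Markov operators, one for each column, and each preserves the law of its column. Hence $P_t$ commutes with every $\E_z$. Since $P_t$ is a contraction semigroup,
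\begin{equation}
\label{commute}
(P_tf)_I=P_t(f_I),\quad\text{and}\quad\|P_tf_I\|\text{ is non-increasing in }t .
\end{equation}

The proof of Theorem \ref{thcomp} uses comparison paths, in the spirit of Diaconis and Saloff-Coste \cite{DS}. Two pictures that differ in a small region become equal once the same few leaves have been dropped on both. The difficulty is that the intermediate pictures are not stationary. The next lemma controls their law. Let $\mu_z$ be the restriction of $\mu$ to leaves centred in $z+\La_2$.

\begin{lemm}
\label{lemroom}
For $z\in\Z^2$ and integer $k\geq2$ there is an event $G$, determined by the leaves of $\zeta$ centred in $z+\La_{2k+6}$, with $\Pr[G^c]\leq Ce^{-ck}$ and with the following property. For every $j\geq0$ and every non-negative measurable function $F$ of the picture,
\[
\int\E\big[F(\ell_j\cdots\ell_1\omega)\one_G\big]\,\mu_z(d\ell_1)\cdots\mu_z(d\ell_j)\leq4\,j!\,(32k)^j\,\E[F(\omega)].
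\]
\end{lemm}

\begin{proof}
Call a leaf {\em shallow} if its depth is at most $1/32$. Join two shallow leaves if their centres are within distance $2$. Let $\Gamma$ be the union of the components of this graph that contain a leaf centred in $z+\La_4$, and put $G:=\{|\Gamma|\leq k\}$. This event is determined by the stated region. The size of $\Gamma$ is dominated by the total progeny of a branching process with Poisson$(1/2)$ offspring and a Poisson$(2)$ number of ancestors. This gives the bound on $\Pr[G^c]$.

Condition on the whole stack except for the depths of the shallow leaves. This determines $\Gamma$, and the missing depths are independent and uniform on $[0,1/32]$. A leaf of $\Gamma$ meets no shallow leaf outside $\Gamma$, and lies above every leaf that is not shallow. So the picture depends on the depths of the leaves of $\Gamma$ only through their relative order. That order is independent of the least of these depths.

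Put $\tau:=1/(32k)$, and let $H$ be the event that no leaf of depth at most $\tau$ is centred in $z+\La_4$. On $G$, the conditional probability of $H$ given also the picture is at least $(1-1/k)^k\geq1/4$. Hence for any non-negative function $F'$ of the picture,
\begin{equation}
\label{room}
\E[F'(\omega)\one_G]\leq4\,\E[F'(\omega)\one_H].
\end{equation}

Let $H_j$ be the event that exactly $j$ leaves of depth at most $\tau$ are centred in $z+\La_4$, and that all of them are centred in $z+\La_2$. On $H_j$ these $j$ leaves lie above every other leaf that they meet. By the multivariate Mecke equation \cite[Theorem 4.4]{LP},
\[
\E[F(\omega)]\geq\E[F(\omega)\one_{H_j}]
=\frac{\tau^j}{j!}\int\E\big[F(\ell_j\cdots\ell_1\omega)\one_H\big]\,\mu_z(d\ell_1)\cdots\mu_z(d\ell_j).
\]
Combining this with (\ref{room}), applied to $F'(\omega)=F(\ell_j\cdots\ell_1\omega)$, completes the proof.
\end{proof}

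\begin{proof}[Proof of Theorem \ref{thcomp}]
For bounded $\rho$ the inequality holds on account of its last term, so assume $\rho$ is large. Fix $z\in\La_{2\rho}\cap\Z^2$. Let $\zeta'$ be obtained from $\zeta$ by resampling the column at $z$, and let $\omega'$ be its picture. Then
\begin{equation}
\label{efron}
\sum_{I:\,z\in I\subset\La_{4\rho}}\|g_I\|^2=\tfrac12\,\E\big[(\bar g(\zeta)-\bar g(\zeta'))^2\big].
\end{equation}
Let $G$ and $G'$ be the event of Lemma \ref{lemroom} for $\zeta$ and for $\zeta'$. Take $k:=\lceil C_1\log\rho\rceil$, with $C_1$ so large that $\Pr[G^c]\leq\rho^{-10}$. For large $\rho$, both events depend only on columns in $\La_{4\rho}$. By the conditional Jensen inequality,
\begin{equation}
\label{split}
\E\big[(\bar g(\zeta)-\bar g(\zeta'))^2\big]\leq\E\big[(g(\omega)-g(\omega'))^2\one_{G\cap G'}\big]+8\rho^{-10}\|\bar g\|_\infty^2 .
\end{equation}

The pictures $\omega$ and $\omega'$ agree outside $z+\La_{3/2}$. With positive probability $S$ contains a fixed neighbourhood of the origin. So there is an $m$, depending only on $\Q$, such that the $m$-tuples $(\ell_1,\ldots,\ell_m)$ of leaves covering $z+\La_{3/2}$ have $\mu_z^m$-measure at least $c$. For such a tuple, $\ell_m\cdots\ell_1\omega=\ell_m\cdots\ell_1\omega'$. Writing $\omega^j:=\ell_j\cdots\ell_1\omega$, and similarly for $\omega'$, we get
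\[
(g(\omega)-g(\omega'))^2\leq2m\sum_{j=1}^m\Big[\big(g(\omega^j)-g(\omega^{j-1})\big)^2+\big(g(\omega'^j)-g(\omega'^{j-1})\big)^2\Big].
\]
Multiply by $\one_{G\cap G'}$, take expectations, and integrate over the covering tuples. On the right, enlarge the domain of integration to all tuples, and use that $\zeta'$ has the same law as $\zeta$. With $F_z(\omega):=\int(g(\ell\omega)-g(\omega))^2\mu_z(d\ell)$, this gives
\begin{align*}
\E\big[(g(\omega)-g(\omega'))^2\one_{G\cap G'}\big]
&\leq C\sum_{j=0}^{m-1}\int\E\big[F_z(\omega^j)\one_G\big]\,\mu_z(d\ell_1)\cdots\mu_z(d\ell_j)\\
&\leq Ck^m\,\E[F_z(\omega)],
\end{align*}
by Lemma \ref{lemroom}. Finally $\sum_z\mu_z\leq25\mu$, so $\sum_z\E[F_z(\omega)]\leq50\,\cE(g)$. Summing (\ref{efron}) and (\ref{split}) over $z\in\La_{2\rho}\cap\Z^2$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thnoise}]
Let $v(t):=\Var(P_tf)$ and $w:=\sum_{1\leq|I|\leq K}\|f_I\|^2$. The function $P_tf$ depends only on columns in $\La_{2n}$. By (\ref{commute}), Theorem \ref{thcomp} with $\rho=n$, and (\ref{dissip}),
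\[
v(t)\leq w+\frac1K\sum_I|I|\,\|(P_tf)_I\|^2\leq w+Cn^{-8}-\frac{C(\log n)^m}{K}\,v'(t).
\]
Since $v(0)\leq1$, Gronwall's inequality gives the result.
\end{proof}

\section{Proof of results at criticality}
\label{secpfcrit}

In this section Condition \ref{cond} holds, and $p=1/2$ except in Lemma \ref{lementry} and the last proof.

We need the inequality of Schramm and Steif \cite[Theorem 1.8]{SS} in a form that keeps track of the individual variables. The proof is theirs. A {\em randomized algorithm} examines variables one at a time. Each choice, and the decision to stop, may depend on the values seen so far and on independent auxiliary randomness.

\begin{lemm}
\label{lemss}
Let $f$ be a bounded function of finitely many independent variables. Suppose $f$ is determined by a randomized algorithm, and let $J$ be the set of variables it examines. Let $j\geq1$, and let $h=\sum_{|T|=j}h_T$ be a bounded function whose Hoeffding components all have size $j$. Then
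\[
|\E[fh]|\leq\|f\|\Big(\sum_{|T|=j}\|h_T\|^2\sum_{z\in T}\Pr[z\in J]\Big)^{1/2}.
\]
\end{lemm}

\begin{proof}
Let $\mathcal G$ be the $\sigma$-algebra generated by the run of the algorithm. Given $\mathcal G$, the unexamined variables are independent and have their original laws. In the Hoeffding decomposition of $h$ with respect to these variables, the constant term is $\E[h\mid\mathcal G]$. If $|T|=j$ and $T\cap J=\varnothing$, the component indexed by $T$ is $h_T$. Therefore
\[
\E[h^2\mid\mathcal G]\geq\E[h\mid\mathcal G]^2+\sum_{T\cap J=\varnothing}\|h_T\|^2 .
\]
Taking expectations gives $\|\E[h\mid\mathcal G]\|^2\leq\sum_T\|h_T\|^2\,\Pr[T\cap J\neq\varnothing]$. Since $f$ is $\mathcal G$-measurable, the result follows from the Cauchy--Schwarz inequality.
\end{proof}

Until the end of the proof of Theorem \ref{tharm}, let $R\geq4$ be a power of $2$, and put $f:=\one_{A_R}$ and $a_I:=\|f_I\|$. Then $a_I=0$ unless $I\subset\La_{2R}$. We sort the sets $I$ by the scale of their outermost point. For $\rho$ a power of $2$ with $4\leq\rho\leq R$, define
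\[
\cI_\rho:=\{I:\ I\subset\La_{2\rho},\ I\not\subset\La_\rho\},\qquad n_\rho(I):=|I\setminus\La_{\rho/2}| .
\]

\begin{lemm}
\label{lemspec}
For such $\rho$, and with $\eps$ as in Proposition \ref{propstrict},
\begin{align}
\sum_{I\subset\La_{4\rho}}a_I^2&\leq\frac{C\alpha(R)^2}{\alpha(\rho)},\label{spec1}\\
\sum_{I\in\cI_\rho}\frac{a_I^2}{n_\rho(I)}&\leq C\rho^{-\eps/2}(\log\rho)^{1/2}\,\alpha(R)^2.\label{spec2}
\end{align}
\end{lemm}

\begin{proof}
We have
\begin{equation}
\label{twoparts}
f\leq\one_{A_\rho}\one_{A^+(5\rho,R)},
\end{equation}
where the first factor depends only on columns in $\La_{4\rho}$ and the second only on columns outside it. Put $N^2:=\alpha(\rho)\alpha(5\rho,R)^2$. Then the left side of (\ref{spec1}) equals $\|\E[f\mid\F_{4\rho}]\|^2\leq N^2$. By (\ref{glue}), $N^2\leq C\alpha(R)^2/\alpha(\rho)$. This proves (\ref{spec1}).

{\em The algorithm.} Almost surely, $A_R$ occurs if and only if the origin is in the black set and no interface loop in the interior of $\La_R$ surrounds it. Any such loop meets every ray from the origin. Choose a ray with uniformly random direction. To {\em inspect} a square $w+\La_{1/2}$, with $w\in\Z^2$, means to examine all columns within distance $2$ of $w$. This reveals the picture in a neighbourhood of the square.

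First inspect all squares that meet the part of the ray in $\La_R$. Then, for as long as possible, inspect a new square that is reached by an interface arc in $\La_R$ starting on the ray and running through squares already inspected. On termination, all interface arcs in $\La_R$ that meet the ray are known. So the algorithm determines $f$.

Let $v$ be an integer in $[\rho/2,\rho)$. Freeze the columns outside $V:=\La_{4\rho}\setminus\La_v$, and regard the algorithm as acting on the columns in $V$. Let $z\in(\La_{2\rho}\setminus\La_v)\cap\Z^2$. Let $u$ be the smallest of three numbers: $\rho$, the distance from $z$ to the ray, and the distance from $z$ to $\La_v$. If $u>6$ and the column at $z$ is examined, then an interface joins $z+\La_{5/2}$ to the ray. So there are black and white arms from $z+\La_3$ to $z+\partial\La_{u-3}$. This event does not involve the frozen columns. By (\ref{twoarm}), whatever the frozen values, the column at $z$ is examined with probability at most
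\[
\delta_v(z):=C\rho^{1-\eps}\alpha(\rho)^2\,\E\big[(1+u)^{-1}\big],
\]
where the expectation is over the ray. Set $\delta_v(z):=0$ for $z\in\La_v$.

Now fix $z\in\La_{2\rho}\setminus\La_{\rho/2}$, and choose $v$ uniformly among the integers in $[\rho/2,\rho)$. For $s>0$, the probability that $z\notin\La_v$ and $u\leq s$ is at most $Cs/\rho$. Hence the average of $\delta_v(z)$ over $v$ is at most
\begin{equation}
\label{delta}
\delta:=C\rho^{-\eps}\alpha(\rho)^2\log\rho .
\end{equation}

{\em The weight of small sets.} For an integer $K\geq1$, let $h$ be the sum of $f_I$ over those $I\in\cI_\rho$ with $n_\rho(I)\leq K$. Given $v$, write $h=\sum_{j=1}^Kh^j$, where $h^j$ collects the terms with $|I\setminus\La_v|=j$. Freeze the columns outside $V$, and let $\E_V$ denote integration over the columns in $V$. As a function of those columns, $h^j$ has only components of size $j$. The component indexed by $T$ is the sum $h^{j,T}$ of the terms with $I\setminus\La_v=T$. By Lemma \ref{lemss} and (\ref{twoparts}),
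\[
|\E_V[fh^j]|\leq\one_{A^+(5\rho,R)}\,\big(\E_V\one_{A_\rho}\big)^{1/2}\Big(\sum_T\E_V\big[(h^{j,T})^2\big]\sum_{z\in T}\delta_v(z)\Big)^{1/2}.
\]
The first factor on the right is independent of the other two. Take expectations, apply the Cauchy--Schwarz inequality to those two factors, and then apply it again to the sum over $j$. This gives
\[
\|h\|^4=\E[fh]^2\leq N^2K\sum_{I\in\cI_\rho:\,n_\rho(I)\leq K}a_I^2\sum_{z\in I\setminus\La_{\rho/2}}\delta_v(z).
\]
The left side does not depend on $v$. Averaging over $v$ and using (\ref{delta}), we obtain $\|h\|^4\leq N^2K^2\delta\|h\|^2$. Together with the bound $\|h\|^2\leq N^2$, this shows that
\[
\sum_{I\in\cI_\rho:\,n_\rho(I)\leq K}a_I^2\leq N^2\min(K^2\delta,1).
\]
Since $1/n=\sum_{K\geq n}1/(K(K+1))$, it follows that
\[
\sum_{I\in\cI_\rho}\frac{a_I^2}{n_\rho(I)}\leq N^2\sum_{K\geq1}\min(\delta,K^{-2})\leq CN^2\delta^{1/2}.
\]
The factors of $\alpha(\rho)$ in the bounds for $N^2$ and $\delta^{1/2}$ cancel, and (\ref{spec2}) follows.
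\end{proof}

\begin{proof}[Proof of Theorem \ref{tharm}]
By (\ref{glue}) and monotonicity, it suffices to treat the case where $R\geq4$ is a power of $2$. Define
\[
\Phi(t):=\alpha(R)^{-2}\sum_Ia_I\,\|P_tf_I\| .
\]
By (\ref{commute}), $\Phi$ is non-increasing, and both $\E[f\,P_tf]$ and $\|P_tf\|^2$ are at most $\alpha(R)^2\Phi(t)$. So it is enough to show that $\Phi(t)\leq Ct^{-\gamma}$ on $(0,1]$. Note that $1\leq\Phi\leq1/\alpha(R)$, the lower bound coming from $I=\varnothing$.

Let $s\geq0$ and $g:=P_sf$. Put $\kappa:=\eps/5$. We claim that for every $r\geq1$,
\begin{equation}
\label{nash}
\Phi(s)\leq\frac{C}{\alpha(R)}\Big(r^{1/4}\|g\|+r^{-\kappa}\cE(g)^{1/2}\Big)+C .
\end{equation}
If $r>R$, this follows from $\alpha(R)^2\Phi(s)\leq\|f\|\,\|g\|=\alpha(R)^{1/2}\|g\|$ and the bound $\alpha(R)\geq cR^{-1/2}$ of Lemma \ref{lemreg}. Otherwise let $\rho_0\leq R$ be the least power of $2$ that is at least $\max(r,4)$. By (\ref{spec1}) and Lemma \ref{lemreg},
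\begin{equation}
\label{inner}
\sum_{I\subset\La_{\rho_0}}a_I\|g_I\|\leq C\alpha(R)\,r^{1/4}\|g\| .
\end{equation}
Every other $I$ with $a_I\neq0$ belongs to $\cI_\rho$ for some power of $2$ with $\rho_0\leq\rho\leq R$. Fix such a $\rho$. The event that $A^+(5\rho,R)$ holds at time $s$ is independent of $\F_{4\rho}$. Therefore
\[
0\leq\E[g\mid\F_{4\rho}]\leq\alpha(5\rho,R)\leq\frac{C\alpha(R)}{\alpha(\rho)}\leq C\rho^{1/2}\alpha(R).
\]
So Theorem \ref{thcomp} gives
\[
\sum_{I\in\cI_\rho}n_\rho(I)\,\|g_I\|^2\leq C(\log\rho)^m\big(\cE(g)+\alpha(R)^2\big).
\]
Combining this with (\ref{spec2}) by the Cauchy--Schwarz inequality, we obtain
\[
\sum_{I\in\cI_\rho}a_I\|g_I\|\leq C\rho^{-\kappa}\alpha(R)\big(\cE(g)^{1/2}+\alpha(R)\big),
\]
since the logarithms are absorbed by the difference between $\eps/4$ and $\kappa$. Summing over $\rho$ and adding (\ref{inner}) proves (\ref{nash}).

We finish with an argument of Nash type. Let $t\in(0,1]$. By (\ref{dissip}),
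\[
\int_{t/2}^t2\cE(P_sf)\,ds\leq\|P_{t/2}f\|^2\leq\alpha(R)^2\Phi(t/2).
\]
So there is $s\in[t/2,t]$ with $\cE(P_sf)\leq\alpha(R)^2\Phi(t/2)/t$. Also $\|P_sf\|^2\leq\alpha(R)^2\Phi(t/2)$. Put $\gamma:=1/(1+4\kappa)<1$ and $r:=t^{-2\gamma}$, so that $r^{1/4}=r^{-\kappa}t^{-1/2}=t^{-\gamma/2}$. By (\ref{nash}) and the bound $\Phi\geq1$,
\[
\Phi(t)\leq\Phi(s)\leq Ct^{-\gamma/2}\,\Phi(t/2)^{1/2}.
\]
Hence the finite number $M:=\sup_{0<t\leq1}t^\gamma\Phi(t)$ satisfies $M\leq CM^{1/2}$. Thus $M\leq C^2$, uniformly in $R$.
\end{proof}

\begin{lemm}
\label{lementry}
Let $p\in[0,1]$, $n\geq1$ and $t\geq0$. If the event $B$ is determined by the picture in $\La_n$, then
\[
\Pr[\omega_s\in B\text{ for some }s\in[0,t]]\leq(1+Cn^2t)\,\Pr[B].
\]
\end{lemm}

\begin{proof}
Leaves meeting $\La_n$ arrive at rate at most $Cn^2$. So the expected number of exits from $B$ during $[0,t]$ is at most $Cn^2t\,\Pr[B]$. By stationarity, this equals the expected number of entries into $B$.
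\end{proof}

\begin{proof}[Proof of Theorem \ref{thexc}]
The black set is open. Hence $\cT$ is the union, over points $x$ with rational coordinates, of the sets $\cT_x$ of times at which $x$ lies in an unbounded black component. For a fixed interval $J$, the dimension of $\cT\cap J$ is invariant under spatial translations. By ergodicity of the Poisson process it is almost surely a constant. This constant does not change when $J$ is translated in time, and any bounded interval is covered by finitely many translates of any interval of positive length. So it has the same value $\Delta$ for all $J$ of positive length. Considering intervals with rational endpoints shows that this holds for all $J$ simultaneously.

To see that $\Delta<1$, apply Lemma \ref{lementry} to $A_R$ with $R=t^{-1/2}$. By (\ref{glue}), $\Pr[\cT_0\cap[0,t]\neq\varnothing]\leq Ct^{c}$ for $t\leq1$, where we may take $c<1$. Split $[0,1]$ into $k$ equal intervals. The expected number of them that meet $\cT_0$ is at most $Ck^{1-c}$. Hence $\Delta\leq1-c$.

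To see that $\Delta>0$, we use the second moment method as in \cite{SS}. Fix $\sigma\in(0,1-\gamma)$. For $R\in\mathbb N$ let $T_R:=\{t\in[0,1]:\omega_t\in A_R\}$, and let $\nu_R$ be Lebesgue measure on $T_R$ divided by $\alpha(R)$. Then $\E[\nu_R([0,1])]=1$. By Theorem \ref{tharm} and stationarity,
\[
\E\iint|s-t|^{-\sigma}\,\nu_R(ds)\,\nu_R(dt)\leq C\int_0^1t^{-\sigma-\gamma}\,dt<\infty,
\]
uniformly in $R$. The double integral is at least $\nu_R([0,1])^2$. By the Paley--Zygmund and Markov inequalities, there are $c',C'>0$ such that for each $R$, with probability at least $c'$, the measure $\nu_R$ has mass at least $1/2$ and its double integral is at most $C'$. With probability at least $c'$ this happens for infinitely many $R$.

In that case a subsequence converges weakly to a non-zero measure $\nu$. Its double integral is finite, by lower semicontinuity. The sets $T_R$ decrease, so $\nu$ is carried by $\bigcap_R\overline{T_R}$. By Frostman's energy criterion, this set has dimension at least $\sigma$. Each $T_R$ is a finite union of intervals, so $\bigcap_R\overline{T_R}$ differs from $\bigcap_RT_R=\cT_0\cap[0,1]$ by a countable set. Therefore $\Delta\geq\sigma$, and so $\Delta\geq1-\gamma>0$.
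\end{proof}

\begin{proof}[Proof of Theorem \ref{thcross}]
Let $f:=\one_{H_n}$. Choose a vertical line through $nD$ uniformly at random. Inspect the squares along it, and then follow all black paths in $nD$ that start on it, in the manner of the proof of Lemma \ref{lemspec}. This determines $f$. A column at distance $u>3$ from the line is examined with probability at most $\alpha(3,u)$. By (\ref{glue}), every column is therefore examined with probability at most $Cn^{-b}$, for some $b\in(0,1)$.

Lemma \ref{lemss}, applied with $h=\sum_{|I|=j}f_I$, gives $\sum_{|I|=j}\|f_I\|^2\leq Cjn^{-b}$. Hence $\sum_{1\leq|I|\leq K}\|f_I\|^2\leq CK^2n^{-b}$. Theorem \ref{thnoise}, with $K=n^{b/3}$ and a square of side $Cn$ containing $nD$, now gives $\Var(P_tf)\leq Cn^{-b/3}$ for all $t\geq n^{-b/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propoff}]
It is proved in \cite{LPY} that for bounded leaves with the symmetry of Condition \ref{cond} the critical probability is $1/2$, and that for $p<1/2$ the probability of $A_R$ decays exponentially in $R$. Lemma \ref{lementry} then shows that almost surely $\cT_x$ is empty for every rational $x$, so $\cT=\varnothing$.

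Suppose $p>1/2$. Apply the same decay to white paths. The Harris inequality allows these to start anywhere in a unit square at the cost of a constant factor. By duality, the probability that a $2n\times n$ rectangle has no long black crossing decays exponentially in $n$. Consider the rectangles $[0,2^{k+1}]\times[0,2^k]$ for even $k$, and $[0,2^k]\times[0,2^{k+1}]$ for odd $k$. By Lemma \ref{lementry} and the Borel--Cantelli lemma, almost surely all but finitely many of them have a long black crossing at every time in $[0,1]$. Consecutive crossings intersect, so $[0,1]\subset\cT$. By stationarity, $\cT=\R$ almost surely.
\end{proof}

\end{document}
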